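# A short proof of linear kernelization on graphs excluding a topological minor

Claude

*Autonomous unpublished manuscript*

## Abstract

Langer, Reidl, Rossmanith and Sikdar proved that every treewidth-bounding problem with finite integer index has a linear kernel on $H$-topological-minor-free graphs. We give a short proof of this theorem. We cut the graph into components of bounded size, paying no attention to their neighbourhoods, and count the vertices once. The proof uses no bag-marking algorithm, closure under least common ancestors, protrusion decomposition or bound on the number of cliques. Its only external ingredient is Mader's theorem that large minimum degree forces a subdivision of $H$.

## 1. Introduction

### The theorem

Graphs are finite and simple. For $W\subseteq V(G)$, the set $N(W)$ of *neighbours* of $W$ consists of the vertices outside $W$ that are adjacent to a vertex of $W$. A graph $J$ is a *topological minor* of $G$ if $G$ contains a subdivision of $J$ as a subgraph.

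A *parameterized problem* on a graph class $\mathcal G$ is an isomorphism-invariant set $\Pi\subseteq\mathcal G\times\mathbb N$. Pairs with a negative parameter count as no-instances. The problem is *treewidth-bounding* if there are constants $c,t$ such that every $(G,k)\in\Pi$ has a set $X\subseteq V(G)$ with $|X|\le ck$ and $\operatorname{tw}(G-X)\le t$.

A *$j$-boundaried graph* has $j$ distinguished vertices, labelled $1,\dots,j$. The graph $A\oplus F$ is obtained from disjoint $j$-boundaried graphs $A$ and $F$ by identifying equally labelled vertices and merging parallel edges. Two $j$-boundaried graphs $A,B$ in $\mathcal G$ are *equivalent* if there is an integer $\Delta$ such that, for all $j$-boundaried $F$ and all integers $k$,

$$A\oplus F\in\mathcal G\iff B\oplus F\in\mathcal G,\qquad (A\oplus F,k)\in\Pi\iff(B\oplus F,k+\Delta)\in\Pi .$$

The problem has *finite integer index* on $\mathcal G$ if for each $j\ge0$ there are finitely many equivalence classes.

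**Theorem 1.** *Fix a graph $H$. Let $\mathcal G$ be the class of $H$-topological-minor-free graphs, or any subclass of it closed under induced subgraphs. Let $\Pi$ be a treewidth-bounding problem with finite integer index on $\mathcal G$. Then $\Pi$ has a linear kernel. That is, a polynomial-time algorithm maps each instance $(G,k)$ with $G\in\mathcal G$ to an equivalent instance $(G',k')$ with $G'\in\mathcal G$ and $|V(G')|+|E(G')|+k'=O(k+1)$.*

For the full class this is the Main Theorem of Langer, Reidl, Rossmanith and Sikdar [1]. Allowing subclasses costs nothing and covers their corollary for graphs of bounded degree.

### Previous proofs

The theorem followed meta-theorems for graphs of bounded genus [3] and for minor-free graphs [4]. The original proof [1] is long. The simplest proof we know of is due to Kim, Langer, Paul, Reidl, Rossmanith, Sau and Sikdar [2]. Kim, Serna and Thilikos [5, Lemma 2] give a condensed account of its combinatorial part, and recent extensions [6, 7] still rely on the decomposition theorem of [2].

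With $r=|V(H)|$, that proof runs as follows.

1. A bottom-up algorithm marks bags in a tree decomposition of $G-X$. It interleaves two rules. One cuts off connected sets with at least $r$ neighbours in $X$, and the other closes the marked set under least common ancestors.
2. An analysis of this algorithm shows that every remaining component has $r+O(t)$ neighbours.
3. A greedy construction of a topological minor bounds the number of marked bags.
4. A bound on the number of cliques limits the number of distinct neighbourhoods of the remaining components. This gives a decomposition into $O(k)$ *protrusions*, which are subgraphs of bounded treewidth with bounded boundary.
5. These protrusions can be arbitrarily large. They are reduced with the machinery of [3], which uses a second tree-decomposition argument to extract pieces of bounded size and then replaces those pieces.

### What is new

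Our contribution is the proof. The earlier proofs choose a separator carefully, so that *every* component has few neighbours. We show that it is enough for *most* components to have few neighbours, in a sense that holds for *every* separator: for any set $S$, at most $\varepsilon|S|$ components of $G-S$ have more than $b(\varepsilon)$ neighbours (Lemma 5).

We can therefore choose $S$ by component size alone. Steps 1 and 2 give way to a folklore induction and a first-moment calculation. One greedy lemma replaces steps 3 and 4, without counting cliques or neighbourhoods. The sets we find already have bounded size, so the extraction in step 5 disappears.

Call $G$ *$d$-sparse* if every non-empty topological minor of $G$ has a vertex of degree at most $d$. We use one published result, a form of which is also used in the earlier proofs.

**Mader's theorem** [8]. *For every graph $H$ there is an integer $d\ge1$ such that every non-empty graph of minimum degree greater than $d$ contains a subdivision of $H$.*

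The topological minor relation is transitive, so $H$-topological-minor-free graphs are $d$-sparse. The combinatorial content of Theorem 1 is then the following statement.

**Theorem 2.** *For all integers $d\ge1$ and $t\ge0$ there is an integer $b$ with the following property. Let $L\ge1$ be any integer, and put*

$$K=4(d+2)L,\qquad M=(t+1)K .$$

*Let $G$ be $d$-sparse, and let $X\subseteq V(G)$ be non-empty with $\operatorname{tw}(G-X)\le t$. If $|V(G)|>K|X|$, then some $W\subseteq V(G)$ satisfies*

$$L<|W|\le 2M\qquad\text{and}\qquad|N(W)|\le b.\tag{$*$}$$

It is essential that $b$ does not depend on $L$. In the application, $L$ is the size of the largest replacement graph for boundaries of size at most $b$.

## 2. Three lemmas

**Lemma 3 (cutting).** *Let $M\ge 1$. Every $n$-vertex graph $F$ of treewidth at most $t$ has a set $Y$ of at most $(t+1)n/M$ vertices such that every component of $F-Y$ has at most $M$ vertices.*

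*Proof.* We use induction on $n$. If $n\le M$, take $Y=\emptyset$. Otherwise root a tree decomposition of width at most $t$, and let $V_z$ be the union of the bags at the node $z$ and its descendants. Choose a deepest node $z$ with $|V_z|>M$, and let $B$ be its bag.

A component of $F-B$ that meets $V_z$ lies in $V_{z'}$ for a child $z'$ of $z$, so it has at most $M$ vertices. All other components lie in $F-V_z$. Let $Y$ consist of $B$ and the set given by induction for $F-V_z$. Then

$$|Y|\le (t+1)+(t+1)(n-M)/M=(t+1)n/M.\qquad\blacksquare$$

**Lemma 4 (grouping).** *Let $G$ be $d$-sparse and let $Z\subseteq S\subseteq V(G)$. Apart from at most $d|Z|$ exceptional components, the components of $G-S$ can be split into at most $\max(|Z|,1)$ groups so that the union of each group has at most $d+1$ neighbours in $Z$.*

*Proof.* Start with the edgeless graph $J$ on $Z$ and go through the components of $G-S$. If a component has two distinct neighbours in $Z$ that are not yet adjacent in $J$, join one such pair in $J$ and call the component *exceptional*.

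Each edge of $J$ can be routed through its own component, so $J$ and all its subgraphs are topological minors of $G$. By repeatedly removing a vertex of degree at most $d$, order $Z$ so that each vertex has at most $d$ later neighbours in $J$. Then $J$ has at most $d|Z|$ edges, so at most $d|Z|$ components are exceptional.

For any other component $C$, the set $N(C)\cap Z$ is a clique of $J$. Group these components by the first vertex $v$ of this clique. Every neighbour in $Z$ of the group of $v$ is either $v$ or one of its at most $d$ later neighbours in $J$. Components with no neighbour in $Z$ join the group of an arbitrary vertex of $Z$, or form a single group if $Z=\emptyset$. $\blacksquare$

**Lemma 5 (sampling).** *For all $d\ge1$ and $0<\varepsilon\le1$ there is an integer $b\ge d+1$ such that, for every $d$-sparse graph $G$ and every $S\subseteq V(G)$, at most $\varepsilon|S|$ components of $G-S$ have more than $b$ neighbours.*

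*Proof.* Let $p=\varepsilon/(2d)$. Choose $b$ so large that $b$ independent trials with success probability $p$ give more than $d+1$ successes with probability at least $1/2$.

Suppose that $m$ components of $G-S$ have more than $b$ neighbours. All these neighbours lie in $S$. Put each vertex of $S$ into $Z$ independently with probability $p$. The expected number of components with more than $d+1$ neighbours in $Z$ is at least $m/2$. For each outcome $Z$, these components must be exceptional in Lemma 4, so there are at most $d|Z|$ of them. Taking expectations gives $m/2\le dp|S|$, that is, $m\le\varepsilon|S|$. $\blacksquare$

## 3. The count: proof of Theorem 2

Take $b$ from Lemma 5 with $\varepsilon=\frac1{4(t+1)}$. Let $L,K,M,G,X$ be as in the theorem, and let $n=|V(G)|$. We assume that no set satisfies $(*)$ and show that $n\le K|X|$.

Apply Lemma 3 to $G-X$ to obtain $Y$, and put $S=X\cup Y$. Every component of $G-S$ has at most $M$ vertices, and

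$$1\le |S|\le|X|+\frac{(t+1)n}{M}=|X|+\frac nK .$$

Call a component of $G-S$ *wide* if it has more than $b$ neighbours. By Lemma 5, the wide components contain at most $\varepsilon M|S|=(d+2)L|S|$ vertices in total.

Now apply Lemma 4 with $Z=S$. A *block* is the union of a group, or an exceptional component that is not wide. There are at most $(d+1)|S|$ blocks, each has at most $b$ neighbours, and together they contain all components that are not wide.

Each block has at most $L$ vertices. Otherwise, collect its components one at a time until their union $W$ first has more than $L$ vertices. Then $|W|\le L+M\le2M$. Every neighbour of $W$ lies in $S$ and is therefore a neighbour of the block. So $W$ satisfies $(*)$, contrary to our assumption.

Counting the vertices in $S$, in wide components and in blocks gives

$$n\;\le\;|S|+(d+2)L|S|+(d+1)L|S|\;\le\;\frac K2|S|\;\le\;\frac K2|X|+\frac n2 .$$

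Hence $n\le K|X|$. $\blacksquare$

## 4. The kernel: proof of Theorem 1

Let $c,t$ witness that $\Pi$ is treewidth-bounding. Take $d$ from Mader's theorem and $b$ from Theorem 2.

**Representatives.** Consider an equivalence class of $j$-boundaried graphs, where $j\le b$. We claim that it has a member $R$ such that every member $A$ has an integer $\Delta_A\ge0$ with

$$(R\oplus F,k)\in\Pi\iff(A\oplus F,k+\Delta_A)\in\Pi\qquad\text{for all }F\text{ and }k.\tag{1}$$

If no member of the class can be glued into a yes-instance, take any $R$ and let all $\Delta_A$ be $0$. Otherwise, among all yes-instances $(R\oplus F_0,k_0)$ with $R$ in the class, choose one with $k_0$ minimum. Equivalence provides an integer $\Delta_A$ satisfying (1). Then $(A\oplus F_0,k_0+\Delta_A)\in\Pi$, so $\Delta_A\ge0$ by the minimality of $k_0$. This proves the claim.

Fix such a representative for each of the finitely many classes with $j\le b$. Let $L\ge1$ be an upper bound on their numbers of vertices, and define $K$ and $M$ as in Theorem 2.

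**The rule.** Given $(G,k)$ with $G\in\mathcal G$, look for a set $W$ satisfying $(*)$ by trying all sets of at most $2M$ vertices. If one exists, write $G=A\oplus F$, where $A=G[W\cup N(W)]$ and $F=G-W$ both have boundary $N(W)$, labelled in the same way. The graph $A$ lies in $\mathcal G$, so it has a representative $R$. Replace

$$(G,k)\qquad\text{by}\qquad(R\oplus F,\;k-\Delta_A).$$

The new graph lies in $\mathcal G$ by the definition of equivalence, and the new instance is equivalent to the old one by (1). The parameter does not increase. The number of vertices decreases, because $|V(R)|\le L<|W|$.

Since $A$ has at most $2M+b$ vertices, the map $A\mapsto(R,\Delta_A)$ is a finite table, which we build into the algorithm. Hence the rule can be applied exhaustively in polynomial time. Let $(G',k')$ be the result.

**The size.** Suppose that $(G',k')\in\Pi$ and that $G'$ is non-empty. Then $k'\ge0$. Adding a vertex to the treewidth-bounding set if necessary, we get a non-empty $X$ with $|X|\le ck'+1$ and $\operatorname{tw}(G'-X)\le t$. No set in $G'$ satisfies $(*)$, so Theorem 2 gives

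$$|V(G')|\le K(ck'+1).$$

Thus, if $k'<0$ or this inequality fails, the input is a no-instance and we output a fixed no-instance. Otherwise we output $(G',k')$. It has $k'\le k$ and at most $K(ck+1)$ vertices. As $G'$ is $d$-sparse, it has at most $dK(ck+1)$ edges. $\blacksquare$

## 5. Remarks and credits

**Constants.** The constants are chosen in the order $(d,t)$, $b$, $L$, $(K,M)$, so there is no circularity. By Chebyshev's inequality, $b=32d(d+1)(t+1)$ suffices. Indeed, the number of successes in Lemma 5 then has mean $\mu=4(d+1)$ and variance at most $\mu$, so it is at most $d+1$ with probability at most $16/(9\mu)<1/2$.

The set $X$, the tree decomposition and the random sample occur only in the analysis. The algorithm is a deterministic application of finitely many local rewriting rules.

**What the longer proof gives in addition.** The proof in [2] uses smaller boundaries, of size $|V(H)|+O(t)$. It also constructs a protrusion decomposition, which has other algorithmic uses. We claim no improvement in the constant of the kernel or in the running time. As in [1, 2], finite integer index shows that the replacement table exists, but gives no method for computing it.

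**Sources of the ideas.**

- Lemma 3 is folklore, in the tradition of Lipton and Tarjan [9].
- The greedy graph $J$ in Lemma 4 comes from [1, 2]. Assigning a clique to its first vertex is the usual way to count cliques in degenerate graphs (see [10]). We use it to merge components instead.
- Lemma 5 applies the random sampling method of Clarkson and Shor [11].
- Section 4 is the standard replacement argument of [12, 3], including the "progressive" representatives of [3]. It is written out to keep the proof self-contained.
- Chudnovsky, Reinald and Thomassé [13] also find protrusions by counting with a hierarchy of constants. Their setting is different: sparse graphs without many pairwise non-adjacent models of a planar graph.
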